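# Maximal transient entropy and prethermal memory loss in long tilted fermion chains coupled to thermal baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a half-filled fermion chain in a potential gradient that is cooled by an Ohmic bath. In short chains, the entropy has been seen numerically to come close to its maximal value $S_\infty$ before equilibrium is reached. We prove that this effect survives the thermodynamic limit if the linear potential is replaced by the solution of Kepler's equation. For free fermions with any fixed tunneling, tilt and temperature, the von Neumann entropy reaches $(1-o(1))S_\infty$ at an explicit time, although the equilibrium entropy stays bounded. Up to that time, the entropy and the density profile are obtained in closed form. With interactions $V$ and a strong tilt $r$, the peak misses $S_\infty$ by a fraction of order at most $(|V|/r)^{1/3}$, for exponentially many initial Fock states. In contrast, free fermions in a strong linear tilt stay below $0.86\,S_\infty$. The mechanism is a tautochrone: all density waves emitted by a domain wall reach half filling simultaneously.

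---

A potential gradient localizes a particle on a lattice [1], and strongly tilted chains show signs of localization even with interactions [2]. A bath restores transport by absorbing the energy released in a jump between localized states [3]. Tilted chains are therefore a natural setting for relaxation that is driven by the environment alone [4].

Such relaxation need not increase the entropy monotonically. For an eight-site chain, Wu and Eckardt found numerically that the entropy almost reaches $S_\infty$ and only later falls to its thermal value $S_T$ [5]. They identified this as a prethermal loss of memory, noticed that the density profile appears to rotate in time, and optimized the potential numerically. However, in their simplified one-particle model, the conditions for $S_{\rm peak}\approx S_\infty$ and for small $S_T/S_\infty$ exclude each other at large size. The peak was later observed for a single atomic spin [6]. That work also studied one-particle models of growing size, where inhomogeneous rates broaden the distribution, and left the many-particle case open. Related entropy peaks are known as Page curves [7]. They can reach infinite temperature in systems that thermalize internally, a mechanism that a localized chain lacks.

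Here we prove that a localized many-fermion chain can have $S_{\rm peak}/S_\infty\to1$ together with $S_T/S_\infty\to0$. For free fermions, this solves the optimization problem of Ref. [5] to leading order in the system size and turns the observed rotation into an exact law. We then show that the effect is stable against weak interactions at strong tilt. All proofs are given in the Supplemental Material.

We consider $M/2$ spinless fermions on $M$ sites, with $\hbar=k_B=1$ and

$$H=-J\sum_{i=1}^{M-1}(c_i^\dagger c_{i+1}+{\rm h.c.})+\sum_{i=1}^M W_in_i+V\sum_{i=1}^{M-1}n_in_{i+1}.\tag{1}$$

The bath couples weakly to the site occupations. We describe it by the secular master equation of Ref. [5],

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\eta\sum_{\alpha,\beta}R_{\alpha\beta}\Big(X_{\alpha\beta}\rho X_{\alpha\beta}^\dagger-\tfrac12\{X_{\alpha\beta}^\dagger X_{\alpha\beta},\rho\}\Big).\tag{2}$$

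Here $X_{\alpha\beta}=|\alpha\rangle\langle\beta|$ connects many-body eigenstates, chosen as Slater determinants when $V=0$, and

$$R_{\alpha\beta}=\pi g(E_\alpha-E_\beta)\sum_i|\langle\alpha|n_i|\beta\rangle|^2,\qquad g(E)=\frac{E}{e^{E/T}-1}.$$

The entropy $S=-{\rm tr}\,\rho\ln\rho$ is at most $S_\infty=\ln\binom{M}{M/2}=M\ln2-O(\ln M)$. This value belongs to the maximally mixed state $\rho_\infty$.

We choose the potential

$$W_i=-rL\,\theta_i,\qquad 2\theta_i+\sin2\theta_i=\frac{\pi(2i-M-1)}{M},\qquad L=\frac{2M}{\pi},\tag{3}$$

with $|\theta_i|<\pi/2$. The second relation is Kepler's equation at unit eccentricity. The local tilt is $r/\cos^2\theta$. It equals $r$ at the center and steepens towards the ends, while the total drop is only about twice that of a linear potential. We also define

$$\gamma=\frac{2\pi\eta J^2}{r},\qquad \bar\nu(\theta,\tau)=\frac{1-\bar m}{2},\qquad \bar m(\theta,\tau)=\begin{cases}\tan\theta\,\cot\tau,&|\theta|<\tau,\\ {\rm sgn}\,\theta,&|\theta|\ge\tau.\end{cases}\tag{4}$$

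**Theorem 1.** *Let $V=0$ and fix any $J,r,T,\eta>0$. Let the initial energy lie within $o(M^2)$ of the largest eigenvalue of $H$, as it does when the left half of the chain is filled. For each $\tau\in(0,\pi/2]$, at time $t=\tau L/\gamma$,*

$$\lim_{M\to\infty}\frac{S}{M}=\frac2\pi\int_0^\tau z\cot z\,dz,\qquad \lim_{M\to\infty}\frac1M\sum_i\big|\langle n_i\rangle-\bar\nu(\theta_i,\tau)\big|=0.\tag{5}$$

*In particular, $S/S_\infty\to1$ at $t_*=M/\gamma$. The thermal entropy $S_T$ is bounded uniformly in $M$.*

No strong-tilt approximation is involved, and neither the potential nor $t_*$ depends on temperature. At $t_*$ the chain is far from equilibrium. Half of the particles have yet to cross the center, which takes at least a further time $(1-o(1))t_*$.

Where the chain is partially filled, Eq. (4) reads $\bar m\cos\theta=\sin\theta\cot\tau$. In the plane $(\sin\theta,\bar m\cos\theta)$, this is a straight line that rotates at constant angular velocity. For $0<\tau<\pi/2$ it is not a Fermi distribution at any effective temperature.

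The loss of memory follows from the monotonicity of the relative entropy $D$. For $t\ge t'$,

$$D\big(\rho(t)\,\big\|\,e^{(t-t')\mathcal L}\rho_\infty\big)\le D\big(\rho(t')\|\rho_\infty\big)=S_\infty-S(t').\tag{6}$$

By Holevo's bound, the mean of the right-hand side over an ensemble of initial states limits what any later measurement can reveal about which state was prepared. The ensemble can carry an extensive amount of information.

**Corollary.** *In the setting of Theorem 1, fix $\tau_0\in(0,\pi/2)$ and put $t_0=\tau_0L/\gamma$. Prepare a single eigenstate $|\alpha\rangle$, drawn with probability $\langle\alpha|\rho(t_0)|\alpha\rangle$, and evolve it for a time $t_*-t_0$. Then the mean of $S_\infty-S$ is $o(M)$.*

By Eq. (5), the label $\alpha$ holds information of order $M$. Only $o(M)$ of it remains after the peak.

We now include interactions. To leading order in $J$ at fixed $M$, the eigenstates are Fock states. Their populations obey a rate equation in which a particle hops to an empty neighboring site at the rate

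$$2\pi\eta J^2\,g(\Delta)/\Delta^2,\tag{7}$$

where $\Delta$ is the change of potential plus interaction energy. This expansion requires nondegenerate Fock energies. An arbitrarily small change of the $W_i$ ensures this, and our proof tolerates such a change.

Let $Q_k=\sum_{i>k}n_i$ count the particles to the right of site $k$. The corresponding quantity for the profile (4), in units of $L$, is

$$\bar q(\theta,\tau)=\int_\theta^{\pi/2}\bar\nu(\theta',\tau)\cos^2\theta'\,d\theta'.$$

**Theorem 2.** *Consider the rates (7) in the potential (3), with $|V|\le\varepsilon r$ and $0<\varepsilon\le1/2$. Fix $\tau_0\in[0,\pi/2-\varepsilon^{1/3}]$ and set $\tau=\tau_0+\gamma t/L$. For each large $M$, start from any Fock state with*

$$\max_k|Q_k/L-\bar q(\theta_k,\tau_0)|\le\varepsilon.\tag{8}$$

*Let $\overline S$ be the average of $S$ over $\pi/2-\varepsilon^{1/3}\le\tau\le\pi/2$. Then*

$$\liminf_{M\to\infty}\frac{S_{\rm peak}}{S_\infty}\ge\liminf_{M\to\infty}\frac{\overline S}{S_\infty}\ge1-C\varepsilon^{1/3},\tag{9}$$

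*where $C$ depends only on $T/r$. Again, $S_T$ is bounded uniformly in $M$.*

Condition (8) restricts only the coarse-grained density, so it admits exponentially many Fock states. As $\tau_0$ varies, their energies range from the top of the spectrum almost down to that of $\rho_\infty$. After a shift of time, all these evolutions approach one common trajectory in the sense of Eq. (6), up to $C\varepsilon^{1/3}M+o(M)$.

The following picture explains the choice (3); the proofs do not assume it. For an Ohmic bath, $g(-E)-g(E)=E$. As a result, a particle in a local tilt $R$ drifts with velocity $2\pi\eta J^2/R$ at every temperature. In the potential (3), this velocity is $v=\gamma\cos^2\theta$, whose graph over the position $u$ is a rescaled cycloid. With Pauli blocking, the density obeys

$$\partial_t\nu+\partial_u[v\,\nu(1-\nu)]=0.$$

Write $m=1-2\nu$. Along a characteristic, $d\theta/d\tau=m$ and the current $\propto\cos^2\theta\,(1-m^2)$ is constant. For $y=\sin\theta$, this says that $y^2+(dy/d\tau)^2$ is constant. The characteristics are thus harmonic oscillators with a common period. They leave the domain wall together, and all reach their turning points, where $m=0$, at $\tau=\pi/2$. These turning points cover the whole chain. This is a dissipative many-body analogue of Huygens' tautochrone. A coherent analogue for wave packets is studied in Ref. [8].

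A linear tilt lacks this synchronization, because particles pile up at the wall before the interior has become flat. For $V=0$ and the rates (7), the known hydrodynamic limit [9] implies $\limsup_{M\to\infty} S_{\rm peak}/S_\infty<0.86$ when the left half is initially filled.

A flat mean density alone does not imply a large entropy, since correlations could lower it. Kosygina proved convergence of the entropy per site for homogeneous exclusion processes on a ring [10], and density profiles for inhomogeneous rates are treated in Ref. [11]. Our rates have unbounded range, degenerate at the walls, and depend on neighboring occupations when $V\ne0$. We therefore give a direct proof. It builds on the entropy methods of Ref. [12], on monotone couplings as in Ref. [9], and on a logarithmic Sobolev inequality [13].

In conclusion, a static potential and a uniform thermal bath can take a long localized chain from a pure state, through maximal entropy density, to an equilibrium of vanishing entropy density. Our statements concern the secular equation (2) and the entropy per site. They do not imply closeness to $\rho_\infty$ in trace norm, and they do not cover all high-energy initial states. For $V\neq0$, the limit of small $J$ is taken before $M\to\infty$. The interacting problem at fixed $J/r$ remains open.

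---

# Supplemental Material

Constants $C$ are independent of $M$ and may change from line to line. We use the coordinate $x=(\theta+\sin\theta\cos\theta)/2$, so that $dx=\cos^2\theta\,d\theta$ and neighboring sites are $1/L$ apart. "In the bulk" means uniformly for $\theta_k$ in any fixed compact subset of $(-\pi/2,\pi/2)$. We write $\sigma(m)$ for the entropy of one site with occupation $(1-m)/2$.

Put $r_k=W_k-W_{k+1}$, $f_k=r/r_k$ and $f_0=f_M=0$. Then $1/f_k=L(\theta_{k+1}-\theta_k)$ is the average of $1/\cos^2\theta$ over bond $k$. Hence $r_k\ge r$, $\sum_{k=1}^{M-1}1/f_k\le\pi L$, and $f_k$ increases up to the center and then decreases. In the bulk,

$$f_k=\cos^2\theta_k+o(1),\qquad L(f_k-f_{k-1})=-2\tan\theta_k+o(1).\tag{S1}$$

By monotonicity, the variation of $f$ over the end zones $|\theta|>\pi/2-\kappa$ is $O(\kappa^2)+o(1)$.

## Rates in the Kepler potential

Let $V=0$. Denote the single-particle energies by $e_1>\dots>e_M$ and the real eigenfunctions by $\psi_k$, with $\psi_k(0)=\psi_k(M+1)=0$. Since $n_i$ is a one-body operator, the populations in Eq. (2) follow an exclusion process on the modes. A particle jumps from $k$ to an empty mode $l$ at the rate

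$$a_{kl}=\pi\eta\,g(e_l-e_k)\sum_i\psi_k(i)^2\psi_l(i)^2 .$$

Put $d_k=\sum_l(a_{kl}-a_{lk})$.

**Lemma 1.** *These rates have the following properties.*

- *(A) $a_{kl}\le Ce^{-|k-l|}$.*
- *(B) In the bulk, $a_{k,k+n}=w_n(\theta_k)+o(1)$ for each $n\neq0$. The $w_n$ are continuous, $w_1>0$, and $\sum_nn\,w_n(\theta)=\gamma\cos^2\theta$.*
- *(C) $\sum_k|d_k-\gamma(f_k-f_{k-1})|\to0$.*

*Proof of (A).* Weyl's inequality gives $|e_k-W_k|\le2J$, so $|W_i-e_k|\ge r|i-k|-2J$. The eigenvalue equation is

$$(W_i-e_k)\psi_k(i)=J[\psi_k(i-1)+\psi_k(i+1)].\tag{S2}$$

For $\Psi_n=\max_{|i-k|\ge n}|\psi_k(i)|$ and $rn>2J$, it yields $\Psi_n\le2J\Psi_{n-1}/(rn-2J)$. Therefore

$$|\psi_k(i)|\le Ce^{-|i-k|}.\tag{S3}$$

By (S2), $(e_k-e_l)\psi_k(i)\psi_l(i)$ is a sum of four terms $\pm J\psi_k(i')\psi_l(i'')$, with $i',i''$ within one site of $i$. Thus

$$[1+(e_k-e_l)^2]\sum_i\psi_k(i)^2\psi_l(i)^2\le Ce^{-|k-l|}.$$

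Since $g(E)\le T+|E|$, (A) follows.

*Proof of (B).* Let $\theta_k\to\theta\in(-\pi/2,\pi/2)$ and put $R=r/\cos^2\theta$. Then $W_{k+j}-W_k\to-Rj$ for each $j$. By (S3), every subsequential limit of $(e_k-W_k,\psi_k(k+\cdot))$ is a normalized eigenpair of the infinite Wannier-Stark ladder with tilt $R$. That ladder has the simple spectrum $R\mathbb Z$. Its eigenvectors are the translates of the Bessel sequence $\phi_j=\mathcal J_j(-2J/R)$, which itself has eigenvalue $0$.

The same argument applies when the tunneling varies in $[0,J]$. Hence the distance of $e_k-W_k$ from $R\mathbb Z$ tends to zero uniformly in the tunneling. Moreover, $e_k-W_k$ is continuous in the tunneling and vanishes at zero tunneling. It follows that $e_k-W_k\to0$ and, up to a sign, $\psi_k(k+\cdot)\to\phi$ in $\ell^2$. We obtain

$$w_n=\pi\eta\,g(-nR)P_n,\qquad P_n=\sum_j\phi_j^2\phi_{j-n}^2=P_{-n}.$$

Here $P_1>0$, because $\phi_j\neq0$ for all large $j$. The distribution $\phi_j^2$ has variance $2J^2/R^2$, so $\sum_nn^2P_n=4J^2/R^2$. Using $g(-E)-g(E)=E$,

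$$\sum_nn\,w_n=\pi\eta R\sum_{n>0}n^2P_n=\frac{2\pi\eta J^2}{R}=\gamma\cos^2\theta .$$

*Proof of (C).* The same identity for $g$, together with $\sum_l\psi_l(i)^2=1$ and $\sum_le_l\psi_l(i)^2=W_i$, gives

$$d_k=\pi\eta\sum_i(e_k-W_i)\psi_k(i)^2=-2\pi\eta J\sum_i\psi_k(i)\psi_k(i+1).$$

Put $b_k(i)=\psi_k(i)^2-\psi_k(i-1)\psi_k(i+1)$. Multiply (S2) at $i$ by $\psi_k(i+1)$, multiply (S2) at $i+1$ by $\psi_k(i)$, and subtract. This gives

$$r_i\,\psi_k(i)\psi_k(i+1)=J[b_k(i+1)-b_k(i)].$$

Summation by parts now yields the exact formula

$$d_k=\gamma\sum_{i=1}^Mb_k(i)(f_i-f_{i-1}).$$

We have $|b_k(i)|\le Ce^{-|i-k|}$. In the bulk, $\sum_ib_k(i)\to1$, because the translates of $\phi$ are orthonormal. With (S1), this gives $d_k-\gamma(f_k-f_{k-1})=o(1/L)$ in the bulk. The end zones contribute $O(\kappa^2)+o(1)$ to the sum in (C). Letting $\kappa\to0$ completes the proof. ∎

## Entropy balance and block estimates

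Let $p$ be a distribution on configurations $\xi\in\{0,1\}^M$, with Shannon entropy $S$. Let $\xi^k$ be $\xi$ with entries $k$ and $k+1$ exchanged, and define

$$\mathcal E_k=\sum_\xi\Big(\sqrt{p(\xi)}-\sqrt{p(\xi^k)}\Big)^2\le2.$$

The Cauchy-Schwarz inequality gives

$$\sum_\xi|p(\xi)-p(\xi^k)|\le2\sqrt{\mathcal E_k}.\tag{S4}$$

If $p$ evolves with rates $c(\xi,\xi')$, then $\dot S=\sum c(\xi,\xi')p(\xi)\ln[p(\xi)/p(\xi')]$. The inequality $a\ln(a/b)\ge2a-2\sqrt{ab}$ implies

$$\dot S\ge\sum_{\xi,\xi'}c(\xi,\xi')\Big[\big(\sqrt{p(\xi)}-\sqrt{p(\xi')}\big)^2+p(\xi)-p(\xi')\Big].\tag{S5}$$

For an exclusion process with rates $a_{kl}$, the last two terms sum to $\sum_{k,l}(a_{kl}-a_{lk})\langle n_k(1-n_l)\rangle$. The quadratic part cancels by antisymmetry, so

$$\dot S\ge\tfrac12\sum_ka_{k,k+1}\mathcal E_k+\sum_kd_k\langle n_k\rangle.\tag{S6}$$

For a block $\Lambda$ of $\ell\ge2$ consecutive sites, let $\nu_\Lambda$ be its fluctuating particle density and put $m_\Lambda=1-2\nu_\Lambda$. Sums over $k\in\Lambda$ run over its internal bonds.

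**Lemma 2.** *For any $p$ and any distinct $i,j\in\Lambda$,*

$$\big|\langle n_i(1-n_j)\rangle-\langle\nu_\Lambda(1-\nu_\Lambda)\rangle\big|\le\frac1\ell+8\sum_{k\in\Lambda}\sqrt{\mathcal E_k}.\tag{S7}$$

*If the chain is cut into blocks of length $\ell$ and a shorter remainder, then, with a universal constant $C$,*

$$M\ln2-S\le\sum_\Lambda\ell\langle m_\Lambda^2\rangle+\frac M\ell\ln(\ell+1)+\ell+C\ell^{3/2}\sum_k\sqrt{\mathcal E_k}.\tag{S8}$$

*Proof.* Any ordered pair of distinct sites in $\Lambda$ is mapped to any other by at most two transpositions. Each transposition is a product of neighbor exchanges that uses every bond at most twice. By (S4), the values of $\langle n_i(1-n_j)\rangle$ for different pairs therefore differ by at most $8\sum_{k\in\Lambda}\sqrt{\mathcal E_k}$. Their average is $\frac{\ell}{\ell-1}\langle\nu_\Lambda(1-\nu_\Lambda)\rangle$. This proves (S7).

For (S8), we use the logarithmic Sobolev inequality of Ref. [13]. It states that any distribution $p'$ of $n$ particles on $\ell$ consecutive sites satisfies

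$$D(p'\|{\rm uniform})\le C\ell^2\sum_k\mathcal E_k(p'),$$

with $C$ independent of $n$ and $\ell$. The left side is also at most $\ell\ln2$. Taking the geometric mean, it is at most $C\ell^{3/2}[\sum_k\mathcal E_k(p')]^{1/2}$.

Apply this to the distribution $p'$ of a block, conditioned on all earlier blocks and on its own particle number. The mean of $\mathcal E_k(p')$ equals $\mathcal E_k$ of the marginal on this block and the earlier ones. By Cauchy-Schwarz, this is at most $\mathcal E_k(p)$. The chain rule for entropy and Jensen's inequality then give

$$S\ge\sum_\Lambda\Big\langle\ln\binom{\ell}{\ell\nu_\Lambda}\Big\rangle-C\ell^{3/2}\sum_k\sqrt{\mathcal E_k}.$$

Finally, $\ln\binom{\ell}{\ell\nu_\Lambda}\ge\ell\sigma(m_\Lambda)-\ln(\ell+1)$ and $\sigma(m)\ge\ln2-m^2$. ∎

## Exclusion process with cycloidal drift

Put $s(\tau)=\int_0^\tau z\cot z\,dz$.

**Proposition.** *Let an exclusion process with $M/2$ particles satisfy (A)–(C) for some $\gamma>0$. Suppose that initially $\max_k|\langle Q_k\rangle/L-\bar q(\theta_k,0)|\to0$. Then for each $\tau\in(0,\pi/2]$, at $t=\tau L/\gamma$,*

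$$\frac SL\to s(\tau),\qquad\frac1M\sum_k|\langle n_k\rangle-\bar\nu(\theta_k,\tau)|\to0,\qquad\Big\langle\max_k\Big|\frac{Q_k}L-\bar q(\theta_k,\tau)\Big|\Big\rangle\to0.$$

The proof shows that particles cannot be transported faster than in the profile $\bar\nu$. This one-sided bound controls the entropy from both sides.

### The rotating profile

Differentiating the definition of $\bar q$ gives

$$\partial_\theta\bar q=-\bar\nu\cos^2\theta,\qquad\partial_\tau\bar q=\frac14\Big(1-\frac{\sin^2\theta}{\sin^2\tau}\Big)_+=\bar\nu(1-\bar\nu)\cos^2\theta.\tag{S9}$$

Using $\sigma'=-{\rm artanh}$ and integrating by parts,

$$\frac d{d\tau}\int\sigma(\bar m)\,dx=\int_{-\tau}^{\tau}\frac{\sin\theta\cos\theta}{\sin^2\tau}\,{\rm artanh}\,\bar m\,d\theta=\frac12\int_{-\tau}^\tau\Big(1-\frac{\sin^2\theta}{\sin^2\tau}\Big)\frac{\partial_\theta\bar m}{1-\bar m^2}\,d\theta=\tau\cot\tau.$$

A direct integration also gives

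$$-\int\bar\nu\sin2\theta\,d\theta=\cot\tau\,(\tau-\sin\tau\cos\tau)+\cos^2\tau=\tau\cot\tau.$$

Hence

$$\int\sigma(\bar m)\,dx=s(\tau)=-\int_0^\tau d\tau'\int\bar\nu(\theta,\tau')\sin2\theta\,d\theta.\tag{S10}$$

Since $\bar m=0$ at $\tau=\pi/2$, we have $s(\pi/2)=(\pi/2)\ln2$.

### Upper bound on transport

Regard $\langle Q_k\rangle/L$ as a function of $x$ and $\tau\in[0,\pi]$, by linear interpolation. By (A), these functions are uniformly Lipschitz. It suffices to prove the Proposition along any subsequence on which they converge uniformly. Call the limit $q$, and put $\nu=-\partial_xq$ and $m=1-2\nu$. Then $\nu$ is the weak limit of $\langle n_k\rangle$.

By (C), $\sum_k|d_k|\le C$. Integrating (S6) over a time of order $M$ thus gives

$$\int dt\sum_ka_{k,k+1}\mathcal E_k\le CM.\tag{S11}$$

Since $w_1>0$, the space-time average of $\sqrt{\mathcal E_k}$ in the bulk tends to zero.

The mean current across bond $k$ is

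$$\frac{d\langle Q_k\rangle}{dt}=\sum_{i\le k<j}\big[a_{ij}\langle n_i(1-n_j)\rangle-a_{ji}\langle n_j(1-n_i)\rangle\big].$$

Let $\Lambda$ be the block of even length $\ell$ centered on this bond. By (A), pairs not contained in $\Lambda$ contribute $O(1/\ell)$. There are $n$ pairs of separation $n$ that straddle the bond. In the bulk, (B) and (S7) therefore give

$$\frac{d\langle Q_k\rangle}{dt}=\gamma\cos^2\theta_k\,\langle\nu_\Lambda(1-\nu_\Lambda)\rangle+O\Big(\frac1\ell+\sum_{j\in\Lambda}\sqrt{\mathcal E_j}\Big)+o(1).$$

For every real $c$, we have $\nu_\Lambda(1-\nu_\Lambda)\le c\,\nu_\Lambda+(1-c)^2/4$. Integrate against a nonnegative test function, let $M\to\infty$, and then let $\ell\to\infty$. Using rational $c$ and continuity, we find that almost everywhere

$$\partial_\tau q+c\,\partial_\theta q\le\tfrac14(1-c)^2\cos^2\theta\qquad\text{for all real }c.\tag{S12}$$

For a smooth path $\theta(\tau)$ inside $(-\pi/2,\pi/2)$, it follows that $q$ increases along the path by at most $\frac14\int(1-d\theta/d\tau)^2\cos^2\theta\,d\tau$. Indeed, by Fubini's theorem this holds for almost every small translate of the path, and it extends to the path itself by continuity.

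By (S9), $\bar q$ attains this bound on paths with $d\theta/d\tau=\bar m$. Every point with $0<\tau\le\pi/2$ is joined to the initial line by such a path. Take $\sin\theta={\rm const}\cdot\sin\tau$ if $|\theta|<\tau$, and $|\theta|-\tau={\rm const}$ otherwise. Since $q=\bar q$ initially,

$$q\le\bar q\qquad\text{for }0\le\tau\le\pi/2.\tag{S13}$$

### Entropy and density

By (S6), (C) and (S1),

$$\liminf\frac SL\ge-\int_0^\tau d\tau'\int\nu\sin2\theta\,d\theta=s(\tau)+2\int_0^\tau d\tau'\int\frac{\bar q-q}{\cos^2\theta}\,d\theta\ \ge\ s(\tau).\tag{S14}$$

The equality uses (S10), the identity $-(\nu-\bar\nu)\sin2\theta=2\tan\theta\,\partial_\theta(q-\bar q)$, and an integration by parts. There are no boundary terms, because $q$ and $\bar q$ agree at both ends and are Lipschitz in $x$, so that $q-\bar q=O(\cos^3\theta)$.

For the reverse bound, let $\mu(\theta)$ be ${\rm artanh}\,\bar m(\theta,\tau)$ clipped to $[-K,K]$. This function is continuous and nondecreasing. Let $p_K$ be the product measure in which $1-2n_k$ has mean $\tanh\mu(\theta_k)$. Then

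$$D(p\|p_K)+S=\sum_k\big[\ln2\cosh\mu(\theta_k)-\mu(\theta_k)\langle1-2n_k\rangle\big].$$

Put $s_K=\int(\ln2\cosh\mu-\mu\bar m)\,dx$. By (S10), $s_K\to s(\tau)$ as $K\to\infty$. By (S13),

$$\lim\frac{D(p\|p_K)+S}{L}=s_K+\int\mu\,(\bar m-m)\,dx=s_K-2\int(\bar q-q)\,d\mu\le s_K.$$

Together with (S14) and $D\ge0$, this proves $S/L\to s(\tau)$ and

$$\limsup D(p\|p_K)/L\le s_K-s(\tau).\tag{S15}$$

Superadditivity of $D$ and Pinsker's inequality give

$$\sum_k[\langle1-2n_k\rangle-\tanh\mu(\theta_k)]^2\le2D(p\|p_K).$$

Since $|\tanh\mu-\bar m|\le1-\tanh K$, the second claim follows on letting $K\to\infty$.

For the third claim, fix $a>0$. Let $\mathcal A$ be the event that some $Q_k$ differs from its $p_K$-mean by more than $aM$. Hoeffding's inequality gives $p_K(\mathcal A)\le2Me^{-2a^2M}$. The entropy inequality then gives, for large $M$,

$$p(\mathcal A)\le\frac{D(p\|p_K)+\ln2}{2a^2M-\ln2M}.$$

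Use (S15) and let $M\to\infty$, $K\to\infty$ and $a\to0$, in this order. ∎

## Free fermion chain

### Proof of Theorem 1

In this section, $Q_k$ counts the occupied modes beyond $k$. The highest eigenstate has the first $M/2$ modes filled, and its values $Q_k^{\rm top}$ are the smallest possible. Summation by parts and $|e_k-W_k|\le2J$ give

$$\sum_kr_k\big(\langle Q_k\rangle-Q_k^{\rm top}\big)\le E_{\max}-{\rm tr}\,\rho(0)H+2JM=o(M^2).$$

All terms are nonnegative, $r_k\geq r$, and $Q_k$ is Lipschitz in $k$. The initial condition of the Proposition therefore holds. By Lemma 1, the Proposition applies to the populations.

It remains to control coherences. For $\alpha\ne\beta$, Eq. (2) gives

$$\rho_{\alpha\beta}(t)=Y_\alpha\,\rho_{\alpha\beta}(0)\,Y_\beta^*,\qquad Y_\alpha=e^{-iE_\alpha t-\Gamma_\alpha t/2},$$

where

$$\Gamma_\alpha=\eta\sum_\beta R_{\beta\alpha}\ge\pi\eta T\sum_i\langle\alpha|n_i|\alpha\rangle^2\ge\frac{\pi\eta TM}4.$$

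The off-diagonal part of $\rho(t)$ thus has trace norm at most $2e^{-\pi\eta TMt/4}$. By Fannes' inequality, the von Neumann entropy and the entropy of the populations differ by $o(1)$.

In a diagonal state, the occupation of site $i$ is the average of the mode occupations with weights $\psi_k(i)^2$. By (S3), the site occupations have the same limiting profile. This proves Eq. (5).

For large $M$, all spacings satisfy $e_k-e_{k+1}\ge r/2$. Where $r_k\ge r+4J$, this follows from Weyl's inequality. The other $k$ lie in the bulk, where $e_k-W_k\to0$. Configurations that lie $j$ uphill steps from the ground state are labeled by distinct partitions of $j$. With energies measured from the ground state, the partition function obeys

$$Z(T)\le\prod_{j\ge1}\big(1-e^{-jr/2T}\big)^{-1}.$$

Since $ze^{-z}\le e^{-z/2}$,

$$S_T\le\ln Z(T)+Z(2T)\le C.\tag{S16}$$

This completes the proof. ∎

Taking $c=0$ in (S12) gives $\partial_\tau q\le1/4$. At the center, $q=\pi/8$ at $t_*$ and $q=\pi/4$ in equilibrium. This gives the bound on the remaining relaxation time stated in the main text.

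### Proof of the Corollary

Let $S_\alpha(t)$ be the entropy of the evolution started in $|\alpha\rangle$ at time $t_0$. The mixture of these evolutions has the original populations $p(t)$. An overline denotes the average over $\pi/2-\delta\le\tau\le\pi/2$, with $\delta$ small and fixed.

The bound (S11) holds uniformly in $\alpha$. Using $\mathcal E_k\le2$ in the end zones, it gives $\overline{\sum_k\sqrt{\mathcal E_k}}=o(M)$ uniformly in $\alpha$.

The first term on the right of (S8) is linear in the distribution, so its mean over $\alpha$ is its value for $p(t)$. Under the uniform measure on $\{0,1\}^M$, the blocks are independent and $\langle e^{\ell m_\Lambda^2/4}\rangle\le\sqrt2$. The entropy inequality therefore gives, for $p(t)$,

$$\sum_\Lambda\ell\langle m_\Lambda^2\rangle\le4(M\ln2-S)+2M/\ell.$$

By Theorem 1, $\overline{M\ln2-S}\le C\delta M+o(M)$. By (S6), $\dot S_\alpha\ge-C$, so $S_\alpha(t_*)\ge\overline{S_\alpha}-C\delta M$. Inserting these bounds in (S8), the mean of $M\ln2-S_\alpha(t_*)$ is at most

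$$CM\big(\delta+\ell^{-1}\ln\ell\big)+o(M).$$

Let $M\to\infty$, and then let $\ell\to\infty$ and $\delta\to0$. ∎

## Interacting chain

We now prove Theorem 2. In this section, $C$ depends only on $T/r$. We may assume that $\varepsilon$ is small, since otherwise Eq. (9) is trivial for a large enough $C$.

### Comparison with free processes

A hop to the right across bond $k$ releases the energy $R=r_k-V(n_{k+2}-n_{k-1})$, where $n_0=n_{M+1}=0$. Since $R\ge r/2$, the bound (S16) applies again. The rates (7) to the right and to the left are

$$A(R)=\frac{\gamma r}{R(1-e^{-R/T})},\qquad B(R)=A(R)-\frac{\gamma r}R.$$

Put $A_k=A(r_k)$ and $B_k=B(r_k)$. Then $A_k-B_k=\gamma f_k$ and $A_k+B_k\le C\gamma f_k$. For $R\ge r/2$, both derivatives $A'$ and $B'$ are bounded in modulus by $C\gamma r/R^2$. Hence, with $\varepsilon_1=C\varepsilon$,

$$|A(R)-A_k|\le\varepsilon_1\gamma f_k,\qquad|B(R)-B_k|\le\varepsilon_1\gamma f_k.\tag{S17}$$

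The rest of the proof uses the interacting rates only through (S17).

Define two nearest-neighbor exclusion processes by the rates

$$A_k^-=A_k-\varepsilon_1\gamma f_k,\qquad B_k^-=B_k+\varepsilon_1\gamma f_k,$$

$$B_k^+=(B_k-\varepsilon_1\gamma f_k)_+,\qquad A_k^+=B_k^++(1+2\varepsilon_1)\gamma f_k.$$

They satisfy (A)–(C) with $\gamma_\pm=(1\pm2\varepsilon_1)\gamma$. In every configuration,

$$A_k^-\le A(R)\le A_k^+,\qquad B_k^+\le B(R)\le B_k^-.$$

Couple the three processes by common Poisson clocks, one for each bond and direction, with common uniform marks deciding acceptance. For an integer $h\ge0$, the relation "$Q_k^-\le Q_k+h$ for all $k$" is preserved. To see this, note that it could first fail only at a bond where equality holds. There are two cases.

- Suppose the minus process can hop right there. The inequalities at $k\pm1$ then force $n_k=1$ and $n_{k+1}=0$ in the interacting process, which hops whenever the minus process does.
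- Suppose the interacting process can hop left there. The same inequalities force $n_k^-=0$ and $n_{k+1}^-=1$, so the minus process hops whenever the interacting process does.

The relation $Q_k\le Q_k^++h$ is preserved for the same reason.

Start the two comparison processes with the left half filled, at the times $-\tau_0L/\gamma_\pm$. By the Proposition and Eq. (8), both relations hold at $t=0$ with a random $h$ of mean at most $\varepsilon L+o(M)$.

Put $\delta=\varepsilon^{1/3}$, which exceeds $\pi\varepsilon_1$ for small $\varepsilon$. The scaled times of the comparison processes differ from $\tau$ by at most $\pi\varepsilon_1$, and $|\partial_\tau\bar q|\le1/4$. A second use of the Proposition gives, uniformly in $k$,

$$\begin{aligned}\langle Q_k\rangle/L&\le\bar q(\theta_k,\tau)+C\varepsilon+o(1)&&\text{at }\tau=\pi/2-\delta,\\ \langle Q_k\rangle/L&\ge\bar q(\theta_k,\tau)-C\varepsilon-o(1)&&\text{at }\tau=\pi/2.\end{aligned}\tag{S18}$$

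### From current to entropy

An overline again denotes the average over this time window, whose duration is $\delta L/\gamma$. Put

$$G=\sum_{k=1}^{M-1}\frac{\langle Q_k\rangle}{f_k}=L\sum_k\langle Q_k\rangle(\theta_{k+1}-\theta_k).$$

In the window, (S9) gives $\partial_\tau\bar q\ge(\cos^2\theta-\tan^2\delta)/4$. With (S18) and $\pi L/8=M/4$,

$$\overline{\dot G}/\gamma\ge M/4-CM(\delta^2+\varepsilon/\delta)-o(M).\tag{S19}$$

To bound the same quantity from above, cut the chain into blocks of fixed length $\ell$. Apply (S7) and (S17) to the bonds inside the blocks. Every other bond contributes at most $C$ to $\dot G/\gamma$. Since $\nu_\Lambda(1-\nu_\Lambda)=(1-m_\Lambda^2)/4$,

$$\frac{\dot G}\gamma\le\frac M4-\frac14\sum_\Lambda\ell\langle m_\Lambda^2\rangle+C\Big(\varepsilon M+\frac M\ell+\ell+\ell\sum_k\sqrt{\mathcal E_k}\Big).\tag{S20}$$

It remains to bound the $\mathcal E_k$, for which we return to (S5). Since $A(R)\ge\frac23\gamma f_k$, its first term is at least $\frac\gamma3\sum_kf_k\mathcal E_k$. In the remaining terms, split the rates into $A_k,B_k$ and a correction. The first part contributes $\gamma\sum_k(f_k-f_{k-1})\langle n_k\rangle\ge-2\gamma$. By (S4) and (S17), the correction contributes at most

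$$2\varepsilon_1\gamma\sum_kf_k\sqrt{\mathcal E_k}\le\frac\gamma6\sum_kf_k\mathcal E_k+6\gamma\varepsilon_1^2M$$

in modulus. Hence

$$\dot S/\gamma\ge\tfrac16\sum_kf_k\mathcal E_k-C\varepsilon^2M-2.$$

As $0\le S\le M\ln2$, averaging over the window gives $\overline{\sum_kf_k\mathcal E_k}\le C\varepsilon^2M+C/\delta$. Using Cauchy-Schwarz and $\sum_k1/f_k\le\pi L$,

$$\overline{\sum_k\sqrt{\mathcal E_k}}\le C\varepsilon M+o(M).\tag{S21}$$

Equations (S19)–(S21) bound the time average of $\sum_\Lambda\ell\langle m_\Lambda^2\rangle$. Inserting this bound and (S21) in (S8) yields

$$\limsup_{M\to\infty}\frac{M\ln2-\overline S}{M}\le C\Big(\delta^2+\frac\varepsilon\delta+\frac{\ln\ell}\ell+\ell^{3/2}\varepsilon\Big).$$

With $\delta=\varepsilon^{1/3}$ and $\ell=\lceil\varepsilon^{-2/5}\rceil$, the right side is at most $C\varepsilon^{1/3}$. This proves Theorem 2. ∎

## Linear potential

For $W_i=-ri$ and $V=0$, the rates (7) define the homogeneous asymmetric exclusion process on a closed segment, with drift $\gamma$. On times of order $M$, its density converges to the entropy solution of the inviscid Burgers equation with zero flux at the walls [9].

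Measure the position $y\in[-1,1]$ in units of $M/2$ and put $z=2\gamma t/M$. If the left half is initially filled, the solution is a rarefaction fan, which for $z>1$ is bounded by two shocks:

$$m=y/z\quad\text{for }|y|<\min\big(z,\,2\sqrt z-z\big),\qquad|m|=1\quad\text{elsewhere}.$$

The fan disappears at $z=4$. For this initial state, the means $\langle Q_k\rangle$ are nondecreasing in time, so their rescaled convergence is uniform over all times.

By subadditivity of entropy and concavity of $\sigma$, the limiting entropy per site is at most $\frac12\int\sigma(m)\,dy$. This expression increases for $z\le1$. For $1\le z\le4$, substitute $w=2/\sqrt z-1$. The result is

$$\limsup_{M\to\infty}\frac{S_{\rm peak}}{S_\infty}\le\max_{0\le w\le1}\frac{4\int_0^w\sigma(m)\,dm}{(1+w)^2\ln2}\le\max_{0\le w\le1}\frac{4\,(w\ln2-w^3/6)}{(1+w)^2\ln2}<0.86.$$

Here we used $\sigma(m)\le\ln2-m^2/2$. The last maximum is attained at the unique root of $(1-w)\ln2=w^2/2+w^3/6$ in $[0,1]$, which is $w\approx0.64$, and equals about $0.858$.
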